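# Balayage onto a system of rays by adding a Green potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Khabibullin and Shmeleva on sweeping a subharmonic function onto a closed system of rays, including the preservation of finite type. The swept function is the original function plus the Green potential of its Riesz measure. One estimate for the Green function of a half-plane, together with the maximum principle, gives both its existence and its growth.

## 1. The theorem and what is new

Subharmonic functions are assumed not to be identically $-\infty$. The Riesz measure of $v$ is $\nu=\frac1{2\pi}\Delta v$. Write
$$D_r=\{|z|<r\},\qquad M_v(r)=\max_{|z|\le r}v(z),\qquad n_\nu(r)=\nu(\overline D_r).$$
A function $v$, or a measure $\nu$, has *finite type at order $p$* if $M_v(r)$, respectively $n_\nu(r)$, is at most $Cr^p$ for $r\ge1$.

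Let $S\subset\mathbb C$ be a nonempty closed union of rays from the origin. The components of $\mathbb C\setminus S$, possibly infinitely many, are the *complementary angles*
$$A=\{te^{i\theta}:t>0,\ \alpha<\theta<\alpha+\pi/\rho\},\qquad \rho=\rho_A\ge\tfrac12 .$$
The map $w=w_A:te^{i\theta}\mapsto t^\rho e^{i\rho(\theta-\alpha)}$ takes $A$ conformally onto the upper half-plane. For $\zeta\in A$, the harmonic measure $\omega_\zeta$ is the image under $w^{-1}:\mathbb R\to\partial A$ of the measure
$$\frac1\pi\,\frac{\operatorname{Im}w(\zeta)}{|x-w(\zeta)|^2}\,dx. \tag{1}$$
For $\zeta\in S$ put $\omega_\zeta=\delta_\zeta$.

The *balayage of a measure* $\nu$ is the measure $\nu^{\rm bal}=\int\omega_\zeta\,d\nu(\zeta)$. It is carried by $S$ and need not be locally finite. A *balayage of a function* $v$ is a subharmonic function on $\mathbb C$ that is harmonic off $S$ and equals $v$ at every point of $S$. The measure $\nu$ satisfies the *Blaschke condition outside $S$* if
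$$\int_{A\setminus D_1}\frac{\operatorname{Im}w_A(\zeta)}{|w_A(\zeta)|^2}\,d\nu(\zeta)<\infty\quad\text{for every complementary angle }A. \tag{2}$$

In both theorems, $v$ is subharmonic on $\mathbb C$ with Riesz measure $\nu$.

**Theorem A** ([2, Theorem 7]). *If $\nu^{\rm bal}$ is locally finite, then $v$ has a balayage with Riesz measure $\nu^{\rm bal}$.*

**Theorem B** ([2, Theorem 8]). *Let $v$ have finite type at order $p>0$, and let $\nu$ satisfy (2). Then $v$ has a balayage of finite type at order $p$ with Riesz measure $\nu^{\rm bal}$. This measure has finite type at order $p$. If $p$ is an integer, it satisfies the Lindelöf condition*
$$\int_{1\le|z|<r}z^{-p}\,d\nu^{\rm bal}(z)=O(1),\qquad r\to\infty. \tag{3}$$

The hypothesis of Theorem A is necessary, because Riesz measures are locally finite. In [2] it is presented as equivalent to (2). Section 5 shows that this equivalence needs a qualification, which does not affect Theorem B.

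### Previous proofs

Khabibullin [1] proved the finite-type theorem, except when $S$ is a single ray and $p\ge1$. (I follow the account of [1] given in [2].) Khabibullin and Shmeleva [2] removed this exception and treated arbitrary growth. Their route has four parts.

1. The measure $\nu^{\rm bal}$ is constructed and its growth is estimated [2, §§3–4].
2. Balayage of measures is shown to preserve the Lindelöf condition [2, Theorem 5, quoted from [1]].
3. A repeated-integration formula is derived from a theorem of Bourbaki. This requires a proof that Poisson integrals are continuous across accumulating angles [2, §5].
4. The swept function is rebuilt from $\nu^{\rm bal}$, using Weierstrass kernels of variable genus, truncation, and a passage to the limit [2, §6].

The sequel [3] builds on these results to treat signed balayage of higher genus. I know of no other proof of Theorems A and B.

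### The present proof

We construct the function first, as $u=v+\int G(\cdot,\zeta)\,d\nu(\zeta)$, where $G$ is the Green function of $\mathbb C\setminus S$. We bound it directly by inequality (7) below. The properties of $\nu^{\rm bal}$ then follow because it is the Riesz measure of $u$.

No canonical representation is used, and the Lindelöf condition never has to be transferred from $\nu$ to $\nu^{\rm bal}$. The construction is the same for integer and non-integer orders, for one ray, and for infinitely many angles. What is new is this proof, the explicit bound (7), and the example in Section 5.

Several ingredients are known, and all of them are proved below. Adding a Green potential is the classical way to pass to a least harmonic majorant. Lemma 1 contains classical facts about Green functions and harmonic measure; for part (c), compare [2, Proposition 3.4]. The quantity $B(r)$ is essentially that of [2, Theorem 3], and the division into wide and narrow angles comes from [1]. The last step of Section 4 is the easy half of Lindelöf's theorem.

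### Background

We use the following textbook facts [4, 5].

* Subharmonic functions obey the maximum principle and are locally integrable. They are harmonic off the support of their Riesz measure. Two that agree almost everywhere agree everywhere.
* *Riesz decomposition.* For compact $K$,
$$v(z)=v_K(z)+\int_K\log|z-\zeta|\,d\nu(\zeta),$$
where $v_K$ is subharmonic with Riesz measure $\nu-\nu|_K$. In particular, $\nu$ has no atom at a point where $v$ is finite.
* *Jensen's formula.* If $m_v(r)$ is the mean of $v$ on $|z|=r$, then $m_v(R)-m_v(r)=\int_r^R n_\nu(t)\,dt/t$.

If $v$ has finite type at order $p$, Jensen's formula gives, for $r\ge1$,
$$n_\nu(r)\le m_v(er)-m_v(1)=O(r^p),\qquad m_{|v|}(r)\le2m_{v^+}(r)-m_v(1)=O(r^p). \tag{4}$$

## 2. The kernel

If $z$ and $\zeta$ lie in the same complementary angle, put $a=w(z)$, $b=w(\zeta)$ and
$$G(z,\zeta)=\log\left|\frac{a-\bar b}{a-b}\right|=\frac12\log\left(1+\frac{4\operatorname{Im}a\,\operatorname{Im}b}{|a-b|^2}\right). \tag{5}$$
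For all other pairs put $G(z,\zeta)=0$. Thus $G$ is symmetric and nonnegative, and it vanishes for $z\in S$. Let
$$k(z,\zeta)=\log|z-\zeta|+G(z,\zeta).$$
At $z=\zeta\notin S$ the two singularities cancel, and we define $k$ there by continuity. Both kernels are Borel. Finally, put $h_r=0$ on $S$, and on each complementary angle put
$$h_r(\zeta)=r^\rho\,\frac{\operatorname{Im}w(\zeta)}{|w(\zeta)|^2},\qquad\text{so that}\quad 0\le h_r(\zeta)\le (r/|\zeta|)^{\rho}.$$

**Lemma 1.**

(a) *For every $\zeta$, the function $k(\cdot,\zeta)$ is subharmonic on $\mathbb C$ with Riesz measure $\omega_\zeta$. Hence the same holds for $G(\cdot,\zeta)$ on $\mathbb C\setminus\{\zeta\}$.*

(b) *If $|z|\le r$ and $|\zeta|\ge4r$, then $G(z,\zeta)\le8h_r(\zeta)\le4$.*

(c) *If $|\zeta|\ge4r$, then $h_r(\zeta)\le4\,\omega_\zeta(\overline D_r)$.*

*Proof.* Everything is immediate for $\zeta\in S$. Let $\zeta$ lie in a complementary angle $A$, and put $b=w(\zeta)$.

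(a) On $\mathbb C\setminus\{\zeta\}$ the function $G(\cdot,\zeta)$ is continuous, nonnegative, and harmonic wherever it is positive. It therefore satisfies the local submean inequality. Since $k(\cdot,\zeta)$ is harmonic near $\zeta$, it is subharmonic on $\mathbb C$ and harmonic off $\partial A$.

Its Riesz measure has no atom at the vertex, because $k(0,\zeta)$ is finite. On the open sides of $A$, Green's formula identifies this measure with $\frac1{2\pi}\partial_nG\,ds$, where $n$ is the inner normal. (If $A$ is a slit plane, both edges of the slit contribute.) This expression is conformally invariant. By (5), in the coordinate $a=x+iy$ it equals
$$\frac1{2\pi}\,\partial_yG\big|_{y=0}\,dx=\frac1\pi\frac{\operatorname{Im}b}{|x-b|^2}\,dx,$$
which is (1).

(b) Since $\rho\ge\frac12$ and $|\zeta|\ge4r$, we have $r^\rho\le|b|/2$. In particular $h_r(\zeta)\le\frac12$. We may assume $z\in A$. Then $|a|\le r^\rho$ and $|a-b|\ge|b|/2$. From (5) and $\log(1+t)\le t$,
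$$G(z,\zeta)\le\frac{2\operatorname{Im}a\,\operatorname{Im}b}{|a-b|^2}\le8h_r(\zeta).$$

(c) Integrate (1) over $|x|\le r^\rho$, where $|x-b|\le\frac32|b|$. This gives $\omega_\zeta(\overline D_r)\ge\frac8{9\pi}h_r(\zeta)\ge\frac14h_r(\zeta)$. ∎

The next lemma is the usual rule for integrating a family of subharmonic functions.

**Lemma 2.** *Let $D$ be a disc, $E$ a Borel set, and $f$ a Borel function on $D\times E$. Suppose that each $f(\cdot,\zeta)$ is subharmonic with Riesz measure $\omega_\zeta|_D$, and that $f(z,\zeta)\le g(\zeta)$ for some $\nu$-integrable $g:E\to\mathbb R$. If $F=\int_Ef(\cdot,\zeta)\,d\nu(\zeta)$ is not identically $-\infty$, then it is subharmonic in $D$, with Riesz measure $\int_E\omega_\zeta\,d\nu(\zeta)$ there.*

*Proof.* Subtracting $g$, we may assume $f\le0$. Fatou's lemma gives upper semicontinuity of $F$, and Tonelli's theorem gives the submean inequality. So $F$ is subharmonic, hence locally integrable. As $f\le0$, this means that $f$ is integrable on $L\times E$ for each compact $L\subset D$. By Fubini's theorem, for $0\le\varphi\in C_c^\infty(D)$,
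$$\frac1{2\pi}\int F\,\Delta\varphi\,dx\,dy=\int_E\Big(\int\varphi\,d\omega_\zeta\Big)d\nu(\zeta).\qquad∎$$

## 3. The construction

**Proposition.** *Suppose that*
$$B(r):=\int_{|\zeta|>4r}h_r(\zeta)\,d\nu(\zeta)<\infty\qquad\text{for all }r\ge1.$$
*Then $v$ has a balayage $u$ with Riesz measure $\nu^{\rm bal}$. It satisfies*
$$u(z)=v(z)+\int G(z,\zeta)\,d\nu(\zeta)\qquad\text{wherever }v(z)>-\infty, \tag{6}$$
$$u(z)\le M_v(16r)+4n_\nu(4r)+8B(r)\qquad\text{for }|z|<r,\ r\ge1. \tag{7}$$

*Proof.* Fix $r\ge1$, let $K=\overline D_{4r}$, and take $v_K$ from the Riesz decomposition. Define a near part and a far part:
$$N(z)=v_K(z)+\int_Kk(z,\zeta)\,d\nu(\zeta),\qquad F(z)=\int_{\mathbb C\setminus K}G(z,\zeta)\,d\nu(\zeta).$$

*The near part.* By symmetry of $G$ and Lemma 1(b), applied with $4r$ in place of $r$,
$$G(z,\zeta)\le4\qquad\text{for }\zeta\in K,\ |z|\ge16r. \tag{8}$$
So for $T\ge16r$ and $\zeta\in K$ we have $k(z,\zeta)\le\log(2T)+4$ on $|z|=T$. The same bound holds in $D_T$ by the maximum principle. Also, the integral in $N$ is finite for $z\notin K$, since $k(z,\zeta)\ge\log|z-\zeta|$.

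Lemma 2, applied in each $D_T$, now shows that $N$ is subharmonic on $\mathbb C$. Its Riesz measure in $D_r$ is $\int_K\omega_\zeta\,d\nu(\zeta)$, because $v_K$ is harmonic there. On $|z|=16r$, (8) gives
$$N(z)=v(z)+\int_KG(z,\zeta)\,d\nu(\zeta)\le M_v(16r)+4n_\nu(4r).$$
By the maximum principle, this bound on $N$ also holds in $D_r$.

*The far part.* For $z\in D_r$ and $\zeta\notin K$ we have $0\le G(z,\zeta)\le8h_r(\zeta)$. Hence $0\le F\le8B(r)$ in $D_r$. By Lemma 2, $F$ is subharmonic in $D_r$, with Riesz measure $\int_{\mathbb C\setminus K}\omega_\zeta\,d\nu(\zeta)$ there.

*The sum.* Thus $u_r=N+F$ is subharmonic in $D_r$, has Riesz measure $\nu^{\rm bal}|_{D_r}$, and satisfies (7). For $z\in S$ we have $G(z,\cdot)=0$ and $k(z,\cdot)=\log|z-\cdot|$. So $u_r=v$ at every point of $S\cap D_r$, including points where $v=-\infty$.

Wherever $v>-\infty$ in $D_r$, the function $u_r$ equals the right side of (6), which does not depend on $r$. Any two of the functions $u_r$ therefore agree almost everywhere, hence everywhere, on their common disc. Together they define a subharmonic function $u$ on $\mathbb C$. Its Riesz measure $\nu^{\rm bal}$ is carried by the closed set $S$, so $u$ is harmonic off $S$. ∎

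## 4. Proofs of the theorems

**Proof of Theorem A.** By Lemma 1(c), $B(r)\le4\nu^{\rm bal}(\overline D_r)<\infty$. Apply the Proposition. ∎

**Proof of Theorem B.** The openings $\pi/\rho_A$ add up to at most $2\pi$, so only finitely many angles have $\rho_A\le p+1$. Hence there is $\sigma>p$ such that each angle is either *wide*, with $\rho_A\le p$, or *narrow*, with $\rho_A\ge\sigma$. There are finitely many wide angles.

Let $r\ge1$ and $|\zeta|>4r$. In a wide angle, $h_r(\zeta)\le r^ph_1(\zeta)$. In a narrow angle, $h_r(\zeta)\le(r/|\zeta|)^\sigma$. Splitting the narrow contribution into the annuli $4^jr<|\zeta|\le4^{j+1}r$, we obtain
$$B(r)\le r^p\sum_{A\text{ wide}}\int_{A\setminus D_1}h_1\,d\nu+\sum_{j\ge1}4^{-j\sigma}n_\nu(4^{j+1}r)=O(r^p). \tag{9}$$
Here the first sum is finite by (2), and the second is $O(r^p)$ by (4) and $\sigma>p$.

The Proposition gives a balayage $u$ with Riesz measure $\mu=\nu^{\rm bal}$. By (7), (4) and (9), $u$ has finite type at order $p$. Applying (4) to $u$ gives
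$$n_\mu(r)=O(r^p),\qquad\int_{r\le|z|\le2r}|u|\,dx\,dy=O(r^{p+2}). \tag{10}$$

It remains to prove (3) when $p$ is an integer. Fix $\chi\in C_c^\infty(D_2)$ with $\chi=1$ on $\overline D_1$. For $r\ge1$ consider the test function
$$\varphi_r(z)=z^{-p}\big(\chi(z/r)-\chi(2z)\big).$$
It vanishes near $0$ and for $|z|\ge2r$, and on $D_1$ it does not depend on $r$. On $1\le|z|\le r$ it equals the harmonic function $z^{-p}$. On $r\le|z|\le2r$, scaling gives $\varphi_r=O(r^{-p})$ and $\Delta\varphi_r=O(r^{-p-2})$. The two bounds in (10) now yield
$$\int_{1\le|z|<r}z^{-p}\,d\mu=\int\varphi_r\,d\mu+O(1)=\frac1{2\pi}\int u\,\Delta\varphi_r\,dx\,dy+O(1)=O(1).\qquad∎$$

## 5. The hypothesis of Theorem A

Theorems 2 and 7 of [2] identify condition (2) with local finiteness of $\nu^{\rm bal}$. Local finiteness always implies (2), by Lemma 1(c) with $r=1$. Conversely, (2) makes every $B(r)$ finite in each of two cases:

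* There are finitely many complementary angles. Indeed, $h_r=r^{\rho_A}h_1$ on each of them.
* The measure $\nu$ has finite type at some order. This is (9).

In these cases the Proposition applies, so the two hypotheses are equivalent. In general they are not.

**Example.** Let $S$ consist of the rays with arguments $0,1,\frac12,\frac13,\dots$. For each $j\ge1$ choose $\zeta_j$ with $|\zeta_j|=j$ and $\frac1{j+1}<\arg\zeta_j<\frac1j$. Choose an integer $q_j\ge1/\omega_{\zeta_j}(\overline D_1)$. By Weierstrass's theorem there is an entire function $f$ whose zeros are exactly the $\zeta_j$, with multiplicities $q_j$.

The Riesz measure $\nu=\sum_j q_j\delta_{\zeta_j}$ of $\log|f|$ satisfies (2), since each complementary angle contains at most one $\zeta_j$. However,
$$\nu^{\rm bal}(\overline D_1)=\sum_jq_j\,\omega_{\zeta_j}(\overline D_1)=\infty,$$
so $\nu^{\rm bal}$ is not a Riesz measure.

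Thus, of the two forms of the hypothesis given in [2, Theorem 7], local finiteness of $\nu^{\rm bal}$ is the one under which the theorem holds in full generality.

## References

1. B. N. Khabibullin, *Balayage on a system of rays and entire functions of completely regular growth*, Izv. Akad. Nauk SSSR Ser. Mat. **55**:1 (1991), 184–202; English translation, Math. USSR-Izv. **38**:1 (1992), 179–197.
2. B. N. Khabibullin and A. V. Shmeleva, *Balayage of measures and subharmonic functions to a system of rays. I. The classical case*, Algebra i Analiz **31**:1 (2019), 156–210; English translation, St. Petersburg Math. J. **31** (2020), 117–156. Statements and numbering cited here refer to arXiv:1811.10387, in whose text the second author appears as A. V. Khasanova.
3. B. N. Khabibullin, A. V. Shmeleva and Z. F. Abdullina, *Balayage of measures and subharmonic functions to a system of rays. II. Balayages of finite genus and growth regularity on a single ray*, Algebra i Analiz **32**:1 (2020), 208–243; arXiv:1811.10389.
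4. W. K. Hayman and P. B. Kennedy, *Subharmonic Functions*, Vol. I, Academic Press, 1976.
5. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
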